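\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\meas}{meas}

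\title{The rate of convergence in the conductor distribution of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cowan found the limiting distribution of $N/H$, where $N$ is the conductor of a rational elliptic curve of naive height at most $H$. His error term is $O((\log H)^{-1+\eps})$, valid for $N/H\gg1/\log H$. We prove that the error is $O(H^{-1/3})$, uniformly and with no restriction on $N/H$. We also find the second-order term, and deduce that this rate is best possible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The conductor $N_E$ of a typical elliptic curve is comparable to its height, and their ratio has a limiting distribution. We determine how quickly the limit is approached. We work with the two families of curves $E_{a,b}:y^2=x^3+ax+b$ studied by Cowan \cite{Cow}. Write $\Delta=-16(4a^3+27b^2)$.

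\begin{definition}
Let
\[
\cF(H)=\{E_{a,b}: a,b\in\Z,\ \Delta\ne0,\ |a|\le H^{1/3},\ |b|\le H^{1/2},\ p^4\mid a\Rightarrow p^6\nmid b\}.
\]
Fix integers $a_0,b_0$ with $3\nmid a_0$ and $2\nmid b_0$, and let $\cF_6(H)$ be the subfamily with $(a,b)\equiv(a_0,b_0)\bmod 6$. The letter $\cG$ denotes either family, and $\Sigma_p\subseteq\Z_p^2$ is the set cut out by its defining conditions at $p$.
\end{definition}

The distribution is built from a real factor and a factor for each prime.

\begin{definition}
Put
\begin{align*}
F_\Delta(\lambda)&=\tfrac14\meas\{(\alpha,\beta)\in[-1,1]^2:-16(4\alpha^3+27\beta^2)<\lambda\},\\
\ell(\alpha,\lambda)&=\meas\{\beta\in[-1,1]:16|4\alpha^3+27\beta^2|>\lambda\}.
\end{align*}
\end{definition}

\begin{definition}
For $(a,b)\in\Z_p^2$ with $\Delta\neq0$ let $i_p(a,b)=v_p(\Delta)-v_p(N_{E_{a,b}})$. Put $\sigma=\prod_p\meas\Sigma_p$ and
\begin{align*}
\rho(n)&=\prod_p\meas\{(a,b)\in\Sigma_p:i_p(a,b)=v_p(n)\},\\
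\rho_a(n)&=\prod_p\meas\{b\in\Z_p:(a,b)\in\Sigma_p,\ i_p(a,b)=v_p(n)\}.
\end{align*}
\end{definition}

In terms of the local densities tabulated in \cite{Cow}, the ratio $\rho(n)/\sigma$ is $\zeta(10)\prod_p\rho(p,n)$ for $\cF$ and $\zeta^{(6)}(10)\prod_p\rho_6(p,n)$ for $\cF_6$. Our main result is the following.

\begin{theorem}[Conductor distribution]\label{main}
Uniformly for $H\ge3^6$ and $0\le\lambda_0<\lambda_1\le\infty$,
\begin{multline*}
\frac{\#\{E\in\cG(H):\lambda_0<N_E/H<\lambda_1\}}{\#\cG(H)}\\
=\sum_{n=1}^\infty\frac{\rho(n)}{\sigma}\bigl(F_\Delta(n\lambda_1)-F_\Delta(n\lambda_0)+F_\Delta(-n\lambda_0)-F_\Delta(-n\lambda_1)\bigr)+O(H^{-1/3}).
\end{multline*}
\end{theorem}

Cowan \cite[Thm.\ 1.7]{Cow} proved this formula for $\lambda_0>4464/\log H$, with error $O((\log H)^{-1+\eps})$. Before normalization, our error is $O(H^{1/2})$ in a family of size $\asymp H^{5/6}$. For comparison, Baier and Browning \cite[Thm.\ 1.3]{BB} count squarefree values of $4a^3+27b^2$ in the same box with error $O(H^{7/12+\eps})$.

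There is related work on ordering by conductor. Shankar, Shankar and Wang \cite{SSW} obtain asymptotics for large subfamilies, using power-saving tail estimates. Jeong, Oh and Park \cite{JOP} show that Vojta's truncated inequality, of which a proof has been announced, gives $cX^{5/6}+O(X^{7/9+\eps})$ curves of conductor below $X$. We use no input of that kind, and we do not recover that count. The limiting mass of $(0,\lambda)$ has order $\lambda^{5/6}$, so for $\lambda<H^{-2/5}$ Theorem \ref{main} gives only an upper bound.

We deduce Theorem \ref{main} from a finer statement. It shows that, for fixed $\lambda>0$, the whole error of order $H^{1/2}$ comes from replacing a sum over $a$ by an integral.

\begin{theorem}[Second-order term]\label{second}
Let
\[
\cV(H,\lambda)=H^{1/2}\sum_{|a|\le H^{1/3}}\sum_{n=1}^\infty\rho_a(n)\,\ell(aH^{-1/3},n\lambda).
\]
For every $A>0$, uniformly for $H\ge2$ and $\lambda\ge0$,
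\[
\#\{E\in\cG(H):N_E>\lambda H\}=\cV(H,\lambda)+O_A\Bigl(\frac{H^{1/2}}{\log^A(2+\lambda H^{1/4})}\Bigr).
\]
\end{theorem}

Our last result is that the rate in Theorem \ref{main} cannot be improved, even for a single interval.

\begin{theorem}[Optimality]\label{optimal}
Fix $0<\lambda_0<\lambda_1$ for which the main term of Theorem \ref{main} is nonzero. Then the error term there is not $o(H^{-1/3})$ as $H\to\infty$.
\end{theorem}

\section{Outline}

Write $f(x)=x^3+ax+b$, and let $f(X_1,X_2)$ be its homogenization. Put $n(a,b)=|\Delta|/N_E$ and
\[
\Omega_T(\lambda)=\{(a,b)\in\R^2:|a|\le T^2,\ |b|\le T^3,\ |\Delta|>\lambda T^6\}.
\]
With $T=H^{1/6}$, a curve of $\cG(H)$ has $N_E>\lambda H$ exactly when $(a,b)\in\Omega_T(\lambda n(a,b))$. We remove the dependence on $n(a,b)$ by inclusion--exclusion, as is also done in \cite[\S4]{JOP}. The resulting congruence conditions are expressed by integers $m,t$ for which $c=f'(t)/m$ and $d=f(t)/m^2$ are integral. Then
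\begin{equation}\label{ab}
a=mc-3t^2,\qquad b=m^2d-mct+2t^3,
\end{equation}
and we have the integral binary cubic form
\begin{equation}\label{form}
F=mX_1^3+3tX_1^2X_2+cX_1X_2^2+dX_2^3=m^{-2}f(mX_1+tX_2,X_2),\qquad \disc F=\frac{\Delta}{16m^2}.
\end{equation}
This is the classical passage from $\Z[x]/(f)$ to an overring of index $m$; see \cite{BHS,SSW}.

Write $\ee(x)=\exp(2\pi ix)$. For $\phi$ on $(\Z/k\Z)^3$ put $\hat\phi(\tau,j,h)=k^{-3}\sum\phi(t,c,d)\ee(-(\tau t+jc+hd)/k)$.

\begin{definition}\label{cond}
A \emph{condition of index $m$ and level $k$} is a function $\Phi:\Z^2\to\{0,1\}$, together with $\phi:(\Z/k\Z)^3\to\{0,1\}$, such that
\[
\{t\in\Z:m\mid f'(t),\ m^2\mid f(t),\ \phi(t,c,d)=1\}
\]
is one residue class modulo $m$ if $\Phi(a,b)=1$, and is empty otherwise. It is \emph{regular} if $k=k_0k_1k_2$ with pairwise coprime factors, $k_0\ll1$, $k_1k_2$ squarefree, and
\begin{equation}\label{beta}
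|\hat\phi(\tau,j,h)|\le\beta(\tau,j,h):=3^{\omega(k_1)}\frac{\gcd(k_1,j,h)}{k_1^2}\cdot\frac{\gcd(k_2,\tau)}{k_2}\,\one_{k_2\mid j,\ k_2\mid h}.
\end{equation}
\end{definition}

For periodic $\Phi$, let $\fd(\Phi)$ be its mean and $\bar\Phi(a)$ its mean over $b$. For a condition, $\fd(\Phi)=\hat\phi(0)/m^2$. For a weight $W$, or a set identified with its indicator function, put
\begin{gather*}
S(\Phi,W)=\sum_{a,b}\Phi(a,b)W(a,b),\qquad V(\Phi,W)=\sum_a\bar\Phi(a)\int W(a,b)\,db,\\
\cD(\Phi)=\sup_I\Bigl|\sum_{a\in I}\bar\Phi(a)-\fd(\Phi)|I|\Bigr|,
\end{gather*}
where $I$ runs over bounded real intervals. Split $S=S^\irr+S^\red$ according to whether $f$ is irreducible over $\Q$. If $W$ has bounded support inside $|b|\ll T^3$ and variation $O(1)$ on horizontal lines, partial summation gives
\begin{equation}\label{V}
V(\Phi,W)=\fd(\Phi)\iint W+O(T^3\cD(\Phi)).
\end{equation}

We write $X\lesssim Y$ if $X\ll_\eps H^\eps Y$ for every $\eps>0$. Our main counting tool is the following.

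\begin{lemma}\label{key}
Let $\Phi$ be a regular condition with $m,k\le H^{O(1)}$, let $1\le T\le H$, and let $\Omega=\Omega_T(\lambda)$ with $\lambda\ge0$. With $Z$ defined by \eqref{Z} below,
\[
S(\Phi,\Omega)=V(\Phi,\Omega)+Z(\Phi,\Omega)+O\Bigl(T^3\cD(\Phi)+\frac{H^\eps T^{13/5}}{m^{4/5}k_1^{1/5}}+\frac{H^\eps k_1m}{T}\Bigr).
\]
Moreover $Z(\Phi,\Omega)\lesssim T^3/(mk_1)$ and $Z(\Phi,\Omega)\ll(kT)^{3/2}$.
\end{lemma}

The proof, in Section \ref{sec:disc}, follows the scheme of Baier and Browning \cite{BB}: Poisson summation, reciprocity, and Poisson summation again. See also Young \cite{You}. In the coordinates \eqref{ab} this becomes an exact identity with no coprimality hypotheses. Section \ref{sec:local} expresses the reduction types through regular conditions.

We want a total error $O(T^3)$. The last two errors in Lemma \ref{key} are acceptable for $m<T^{2-\eps}$. For $m>T^{2+\eps}$, reduction theory shows that few irreducible $f$ occur. Two obstacles remain, and each would cost at least a logarithm. First, neither argument saves anything near $m=T^2$. There we average over $m$, using Jutila's variant of the circle method \cite{Jut}. Second, both $Z$ and the count of reducible $f$ can have size $T^3/m$ over long ranges of $m$. For these we extract cancellation from the signs in the inclusion--exclusion. Section \ref{sec:tail} contains these estimates, and Section \ref{sec:proofs} combines them.

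\section{Discriminant distributions with congruence conditions}\label{sec:disc}

We first smooth $\Omega=\Omega_T(\lambda)$. For $0<\delta\le1$ there are smooth weights $0\le W^-\le\one_\Omega\le W^+\le1$ with the following properties, uniformly in $\lambda$.
\begin{itemize}
\item They are supported in $|a|\le3T^2$, $|b|\le3T^3$, and $\iint(W^+-W^-)\ll\delta T^5$.
\item Their derivatives of order $i$ in $a/T^2$ and $b/T^3$ are $O_i(\delta^{-i})$.
\item They have variation $O(1)$ on horizontal and vertical lines.
\end{itemize}
Indeed, rescale to $T=1$. Take the set of points within $\delta$ of $\Omega$, or further than $\delta$ from its complement, and convolve with a bump of radius $\delta$. These sets are semialgebraic of bounded complexity, and $\partial\Omega$ consists of $O(1)$ monotone arcs.

The Airy integral $\cA(s)=\int_\R\ee(x^3+sx)\,dx$ satisfies the classical bounds $\cA(s)\ll(1+|s|)^{-1/4}$ and $\cA'(s)\ll(1+|s|)^{1/4}$. Its partial integrals are uniformly bounded. For $\eta\ne0$ we may therefore put
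\begin{equation}\label{J}
\begin{split}
J_W(\eta,\nu)&=\int_\R\ee(\nu x)\iint W(a,b)\ee(\eta f(x))\,da\,db\,dx\\
&=|\eta|^{-1/3}\iint W(a,b)\ee(\eta b)\cA\bigl(|\eta|^{2/3}(a+\nu/\eta)\bigr)\,da\,db.
\end{split}
\end{equation}
For $W=W^\pm$ or $\one_\Omega$, the last integral over $b$ is $O(1/|\eta|)$. Hence
\begin{equation}\label{Jbound}
J_W(\eta,\nu)\ll T^2|\eta|^{-5/4}(|\eta|T^2+|\nu|)^{-1/4}.
\end{equation}

\begin{lemma}\label{exact}
Let $\Phi$ be a condition and $W\in C_c^\infty(\R^2)$. With $\kappa=\tau h-3j^2$,
\[
S(\Phi,W)=V(\Phi,W)+\frac1{km^3}\sum_{h\ne0}\ \sum_{0<j\le k|h|}\ \sum_{\tau\in\Z}\hat\phi(\tau,j,h)\,\ee\Bigl(-\frac{m(j^3+\kappa j)}{kh^2}\Bigr)J_W\Bigl(\frac h{km^2},\frac\kappa{kh}\Bigr).
\]
\end{lemma}

\begin{proof}
By Definition \ref{cond}, $S(\Phi,W)=k^{-1}\sum_{0\le t<km}\sum_{c,d}\phi(t,c,d)W(a,b)$, with $a,b$ as in \eqref{ab}. Poisson summation in $c,d$ turns this into
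\[
\frac1{km^3}\sum_{0\le t<km}\ \sum_{\tau\bmod k}\ \sum_{j,h\in\Z}\hat\phi(\tau,j,h)\iint W(a,b)\,\ee\Bigl(\frac{\tau t}k+\frac{jf'(t)}{km}+\frac{hf(t)}{km^2}\Bigr)da\,db.
\]
The terms with $h=0$ replace $\Phi$ by its mean over $b$, and so give $V(\Phi,W)$.

For $h\ne0$, let $\Psi(x)=\iint W(a,b)\ee(hf(x)/(km^2))\,da\,db$, a Schwartz function. By Taylor's formula for $f(t+mj/h)$, the double integral above is
\[
\ee\Bigl(\frac{\kappa t}{kh}-\frac{mj^3}{kh^2}\Bigr)\Psi\Bigl(t+\frac{mj}h\Bigr).
\]
The substitution $(t,j)\mapsto(t+km,j-kh)$ fixes $\hat\phi$ and the argument of $\Psi$. It changes the phase by the integer $\tau m+6jt-3hkt+3jmk-2hmk^2$. We may therefore sum over $t\in\Z$ and $0<j\le k|h|$ instead. Poisson summation in $t$ now gives the formula, with the dual variable extending $\tau$ from $\Z/k\Z$ to $\Z$.
\end{proof}

The terms with $\kappa=0$ define
\begin{equation}\label{Z}
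Z(\Phi,W)=\frac1{m^3}\sum_{h\ne0}C_h(m)J_W\Bigl(\frac h{km^2},0\Bigr),\quad
C_h(m)=\frac1k\sum_{\substack{j\bmod k|h|\\ h\mid3j^2}}\hat\phi\Bigl(\frac{3j^2}h,j,h\Bigr)\ee\Bigl(\frac{-mj^3}{kh^2}\Bigr).
\end{equation}
Write $|h|=h_1s^2$ with $h_1$ squarefree. Then $h\mid3j^2$ exactly when $h_1s/(3,h_1)$ divides $j$. Thus
\[
|C_h(m)|\le3s\min(1,\beta_0(h)),\qquad \beta_0(h)=3^{\omega(k_1)}(k_1,h)k_1^{-2}\one_{k_2\mid h}.
\]
For $x,Y\ge1$ we have
\begin{equation}\label{Csum}
\sum_{\substack{0<|h|\le x\\ s\le Y}}s\beta_0(h)\ll\frac{3^{\omega(k_1)}x}{k_1^2k_2}\sum_{g\mid k_1}\sum_{s\le Y}\frac{(gk_2,s)}s\ll\frac{k^\eps x\log2Y}{kk_1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{key}]
Take $\delta=\min(1,(m^3k_1^2T^{-6})^{2/5})$ and apply Lemma \ref{exact} to $W=W^\pm$.

\emph{Truncation.} Put $y=\eta T^3$. We claim that for every $B>0$,
\begin{equation}\label{decay}
J_W(\eta,\nu)\ll_B\frac{T^6}{\delta|y|}(1+\delta|y|)^{-B}(1+\delta^2T^4|\eta\nu|)^{-B}.
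\end{equation}
By scaling assume $T=1$. Then $J_W=|\eta|^{-1}\int\ee((\xi^3+\eta\nu\xi)/\eta^2)\widehat W(-\xi,-\eta)\,d\xi$. All derivatives of $\widehat W$ decay faster than any power of $1+\delta|\xi|+\delta|\eta|$. This proves \eqref{decay} when $\Xi=|\eta\nu|^{1/2}\le1/\delta$, and in general it handles $|\xi|\ge\Xi/4$. If $\Xi>1/\delta$, cut off smoothly to $|\xi|\le\Xi/2$. There the phase has first derivative $\asymp\Xi^2/\eta^2$ and higher derivatives $O(\Xi^2/\eta^2)$. Each integration by parts gains $(\delta\eta)^2/(\delta\Xi)^2$, and \eqref{decay} follows. At a cost $O(H^{-1})$, we may now restrict the terms with $\kappa\ne0$ to $|h|\le H^{O(1)}$ and $|\kappa|\le H^\eps K_0$, where $K_0=k^2m^2/(\delta^2T^4)$.

\emph{The terms with $\kappa\ne0$.} The map $(\tau,j)\mapsto(\tau+6j+3h,j+h)$ preserves $\kappa$ and $\beta$. After applying \eqref{beta}, we may thus drop the factor $1/k$ and take $0<j\le|h|$.

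Let $g_1\mid k_1$, $g_2\mid k_2$ and $g=g_1k_2$. Consider the triples with $|h|\le x$, $0<|\kappa|\le K$, $g\mid j$, $g\mid h$ and $g_2\mid\tau$. They satisfy $gg_2\mid\kappa$, and their number is $\lesssim xK/(g^2g_2)$. Indeed, if $\tau\ne0$ then $j$ and $\kappa$ determine the nonzero integer $\tau h$, and we use the divisor bound. If $\tau=0$ then $j^2\le K$, which leaves at most $K/g^2$ values of $j$. Summing over $g_1$ and $g_2$, the total of $\beta$ over $|h|\le x$ and $0<|\kappa|\le K$ is $\lesssim xKk_1^{-2}k_2^{-3}$.

By \eqref{Jbound}, $J_W\ll T^2k^{3/2}m^{5/2}|h|^{-1}|\kappa|^{-1/4}$. Summing dyadically, these terms contribute
\[
\lesssim\frac{T^2k^{3/2}K_0^{3/4}}{m^{1/2}k_1^2k_2^3}\ll\frac{k_1m}{T\delta^{3/2}}\le\frac{T^{13/5}}{m^{4/5}k_1^{1/5}}+\frac{k_1m}T.
\]

\emph{The terms with $\kappa=0$.} By \eqref{J} and \eqref{Jbound}, $J_\Omega(\eta,0)\ll T^6\min(|y|^{-1/3},|y|^{-3/2})$. With \eqref{Csum} this gives $Z(\Phi,\Omega)\lesssim T^3/(mk_1)$. With $|C_h|\le3s$ it gives $Z(\Phi,\Omega)\ll(kT)^{3/2}$. Likewise
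\[
J_W(\eta,0)-J_\Omega(\eta,0)\ll T^6\min(\delta|y|^{-1/3},|y|^{-3/2})\ll\delta^{1/6}T^6\min(|y|^{-1/3},|y|^{-5/4}),
\]
so $Z(\Phi,W)-Z(\Phi,\Omega)\lesssim\delta^{1/6}T^3/(mk_1)$.

Finally, \eqref{V} gives $V(\Phi,W)-V(\Phi,\Omega)\ll H^\eps\delta T^5/(m^2k_1)+T^3\cD(\Phi)$. The last two errors involving $\delta$ are $\lesssim T^{13/5}m^{-4/5}k_1^{-1/5}$. Since $S(\Phi,W^-)\le S(\Phi,\Omega)\le S(\Phi,W^+)$, the lemma follows.
\end{proof}

\section{Reduction types}\label{sec:local}

Let $p\ge5$. On $\Z_p^2$, let $L_{i,j}$ be the indicator of $\{p^i\mid a,\ p^j\mid b\}$ and $M_j$ the indicator of $\{p\nmid a,\ p^j\mid\Delta\}$. Put $B_p=M_2+L_{1,2}$. For a function $\Phi$ put $\Phi^*(a,b)=\Phi(a/p^2,b/p^3)$, taken to be zero unless the arguments are integral. Thus $L_{i,j}^*=L_{i+2,j+3}$.

The Kodaira types $\mathrm I_j$ ($j\ge1$), II, III, IV, $\mathrm I_j^*$ ($j\ge0$), $\mathrm{IV}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$ have $i_p=j-1$, $0$, $1$, $2$, $j+4$, $6$, $7$, $8$ respectively. Their description by valuations \cite[Table 4.1]{Cow} gives, for $\Delta\neq0$ and an indeterminate $z$,
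\begin{equation}\label{localid}
\begin{split}
\one_{\Sigma_p}z^{i_p}={}&1+(z-1)B_p+\sum_{j\ge3}(z^{j-1}-z^{j-2})M_j+(z^2-z)L_{2,2}+(z^4-z^2)L_{2,3}\\
&+\sum_{j\ge1}(z^{j+4}-z^{j+3})M_j^*+(z^6-z^4)L_{3,4}+(z^7-z^6)L_{3,5}+(z^8-z^7)L_{4,5}-z^8L_{4,6}.
\end{split}
\end{equation}
Call the indicators on the right, other than $1$ and $B_p$, the \emph{pieces} at $p$. Each is a row of the following table with zero, one or two stars. An unstarred row has $r_p=1$. Each star multiplies $r_p$ by $p$ and $q_p$ by $p^6$, and leaves the other columns unchanged. The last three columns are used in Lemma \ref{types}.
\[
\begin{array}{|l|l|l|l|l|}\hline
&q_p&m_p&\text{support of }\phi_p\text{ modulo }p&p\text{ divides}\\\hline
L_{0,0}&1&1&\text{everything}&\\
M_1&p&1&F\text{ has a double but not a triple root}&k_1\\
L_{1,1}&p^2&1&F\text{ has a triple root}&k_1\\
L_{1,2}&p^3&p&t=0&k_1\\
L_{2,2}&p^4&p&t=c=0&k_1\\
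M_{2i},\ i\ge1&p^{2i}&p^i&t\ne0&k_2\\
M_{2i+1},\ i\ge1&p^{2i+1}&p^i&t\ne0,\ c^2=12td&k_1\\\hline
\end{array}
\]
For $p=2,3$, the pieces are the indicators of the nonempty sets
\[
\{(a,b)\in\Sigma_p:v_p(4a^3+27b^2)=j,\ i_p=i\},
\]
with coefficient $z^i$, $q_p=p^j$ and $r_p=1$. There are $O(1)$ of them for each $j$.

\begin{definition}
A \emph{type} $\fs$ is a choice of a piece, and of one signed monomial $\pm z^i$ in its coefficient, at each prime of a finite set containing $2$ and $3$. Let $q=\prod q_p$ and $r=\prod r_p$. Let $\epsilon_\fs$ be the product of the signs and $n_\fs=\prod p^i$. For squarefree $u$ coprime to $6q$, let $\Phi_{\fs,u}$ be the product of the chosen pieces and $\prod_{p\mid u}B_p$. A \emph{term} is a triple $(\fs,e,l)$ with $u=el$ squarefree and coprime to $6q$.
\end{definition}

Multiplying the local identities gives, for any function $\Theta$ and $\Delta\neq0$,
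\begin{equation}\label{sieve}
\Theta(n(a,b))\prod_p\one_{\Sigma_p}(a,b)=\sum_{(\fs,e,l)}\epsilon_\fs\,\mu(l)\,\Phi_{\fs,el}(a,b)\,\Theta(n_\fs e).
\end{equation}
The integer $q$ is cubefull away from $6$, and $O(q^\eps)$ types share a value of $q$. On the support of $\Phi_{\fs,u}$ we have $qu^2\mid4a^3+27b^2$. So a nonsingular pair of height at most $H$ is counted by $\lesssim1$ terms.

\begin{lemma}\label{types}
For each type there are integers $m_0$ and $k=k_0k_1k_2$ with
\[
m_0^2r^6\mid q,\qquad q\ll(m_0r)^8,\qquad k\ll q,\qquad k_1\mid m_0r,
\]
and with the following properties. The function $\Phi_{\fs,u}$ has period $O(qu^2)$ and is supported on $r^2\Z\times r^3\Z$. The function $\Phi_{\fs,u}(r^2a,r^3b)$ is a regular condition of index $m=m_0u$ and level $k$, and its $\phi$ depends only on $\fs$ and $m\bmod k$. The integer $k^*=(k_1,m_0)$ divides $\disc F$ wherever $\phi=1$. There are $O((mr)^\eps)$ terms with given $m$ and $r$, and
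\begin{equation}\label{euler}
\sum_\fs\frac{q^{1/20}}{m_0(k^*)^{2/5}r^2}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We work one prime at a time, and take $m_0=\prod m_p$ and $\phi=\prod\phi_p$. For $a\ne0$ put $t_0=-3b/(2a)$. Then
\begin{equation}\label{t0}
f'(t_0)=\frac{4a^3+27b^2}{4a^2},\qquad 3f(t_0)=t_0f'(t_0),\qquad 2a(t-t_0)=m(3md-tc).
\end{equation}

\emph{Primes $p\ge5$.} Rescaling by $r$ removes the stars. If $p\nmid m$, then $F$ and $f$ have the same root multiplicities modulo $p$, which gives the first three rows of the table. Suppose $p\mid m$. By \eqref{ab}, $p\mid t$ exactly when $p\mid a$, and the rows $L_{1,2}$ and $L_{2,2}$ also follow from \eqref{ab}. If $p\nmid a$, then \eqref{form} and \eqref{t0} show that $m\mid f'(t)$, $m^2\mid f(t)$ is soluble in $\Z_p$ exactly when $\Delta\in m^2\Z_p$. The solutions are then $t\equiv t_0\bmod m$. Since $\disc F\equiv9t^2(c^2-12td)\bmod p$, we obtain the last two rows and the claim about $k^*$. We also see that $B_p$ has index $p$ and $\phi_p=1$.

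Next we check \eqref{beta}. It is immediate for $L_{1,2}$ and $M_{2i}$. It holds for $L_{1,1}$ and $L_{2,2}$ because their supports have $p$ points. For $M_{2i+1}$, the support is the union of the lines spanned by $(1,-6s,3s^2)$, $s\in\mathbb F_p$, with the origin removed. For $M_1$, the forms with a multiple root at $s$ make up an affine line with that same direction, and we remove one point from each line. A nonzero frequency annihilates at most two of these directions. In both cases $|\hat\phi_p|\le3p^{-2}$ away from $0$, and $\hat\phi_p(0)\le p^{-1}$.

\emph{Primes $p=2,3$.} Here $r$ is a unit, and rescaling by it does not affect the argument. The conductor exponent is locally constant where $\Delta\ne0$, by Tate's algorithm. So for bounded $j$ the piece has bounded period. We take $m_p=1$ and define $\phi_p$ through \eqref{ab}.

For large $j$, the valuations $v_p(4a^3)$ and $v_p(27b^2)$ are equal and bounded on the piece. The curve is then the twist of a Tate curve by $\sqrt{-c_6}=\sqrt{864b}$ \cite[\S V.5]{Sil}, so its conductor exponent depends only on the square class of $b$. Hence the piece is defined by $v_p(4a^3+27b^2)=j$ and congruences of bounded modulus. Take $m_p=p^{\lfloor j/2\rfloor-C}$ with $C$ a large constant. By \eqref{t0}, $f(t_0)$ and $f'(t_0)$ lie in $m^2\Z_p$. Thus $t_0\in\Z_p$, and every $t\equiv t_0\bmod m$ gives $c,d\in\Z_p$. Let $\phi_p$ impose the congruences just mentioned, together with
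\[
v_p(\disc F)=j-2v_p(m),\qquad 3md-tc\in2a\Z_p.
\]
These are congruences of bounded modulus on $(m,t,c,d)$, and the last says $t\equiv t_0\bmod m$. We take $k_0$ to be a suitable fixed power of $6$.

The remaining claims are read from the table. In \eqref{euler}, the factors at $2$ and $3$ converge, and the others are $1+O(p^{-6/5})$.
\end{proof}

\begin{lemma}\label{discrepancy}
We have $\cD(\Phi_{\fs,u})\ll q^{-3/7}u^{-4/3}$.
\end{lemma}

\begin{proof}
The mean of $B_p$ over $b$ is $p^{-2}(1+(\frac{-3a}p))$. Let $\Pi$ be the period of $\bar\Phi_{\fs,1}$. The P\'olya--Vinogradov inequality on each class modulo $\Pi$ gives $\cD(\Phi_{\fs,u})\ll\Pi\,\fd(\Phi_{\fs,1})u^{-3/2+\eps}$.

The local factor of $\Pi\fd$ is at most $p^{1-j}$ for $M_j$, at most $p^{-2-j}$ for $M_j^*$, and $p^{-j}$ for $L_{i,j}$. For every piece in \eqref{localid} this is at most $q_p^{-3/7}$. At $p=2,3$ the density is $O(m_p^{-2})=O(1/q_p)$. The period in $a$ is bounded there: for large $j$, the valuation $v_p(a)$ is bounded and the piece is invariant under $(a,b)\mapsto(s^4a,s^6b)$ for $s\equiv1\bmod p$.
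\end{proof}

Since $3/7>1/3$, the sum of $\cD(\Phi_{\fs,u})$ over all terms converges. The part with $qu>Y$ is $O(Y^{-c})$ for some $c>0$.

\section{Tail bounds and averages}\label{sec:tail}

The first lemma combines Davenport's count of cubic forms \cite{Dav3} with the elimination step of Ekedahl's sieve \cite{Eke}. A related estimate is proved with quartic forms in \cite[\S5]{SSW}.

\begin{lemma}\label{tail}
Let $M>T\ge1$. Consider the integer tuples $(m,t,c,d)$ with $M<m\le2M$, $0\le t<m$, $|a|\le3T^2$, $|b|\le3T^3$ and $f$ irreducible.
\begin{enumerate}
\item At most $O(T^6/M^2)$ of them have $t/m$ in a given interval of length $T/M$.
\item For $K>0$, the number for which $\gcd(m,\disc F)$ has a squarefree divisor $k\ge K$ is
\[
\ll T^\eps\bigl(T^5M^{-1}K^{-1}+T^{7/2}M^{-1/2}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $M\ll T^3$. Put $Y=(M/T)^{1/2}>1$ and $B=T/Y$, and let $\alpha$ be a point of the interval. Apply Minkowski's second theorem to the norm $\max(Y|x+\alpha y|,|y|/Y)$. It gives a basis $(x_1,y_1),(x_2,y_2)$ of $\Z^2$, of determinant $1$, with norms at most $1/R$ and $R$ for some $R\ge1$. Since $Y>1$, we have $y_1\ne0$. Let
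\[
G=F(x_1X_1+x_2X_2,\ y_1X_1+y_2X_2)=\sum_{i=0}^3G_iX_1^{3-i}X_2^i.
\]
A vector of norm $\nu$ has $mx+ty\ll TY\nu$ and $y\ll Y\nu$, so \eqref{form} gives $G_i\ll BR^{2i-3}$. Irreducibility forces $G_0\ne0$, so all four bounds are $\gg1$. There are therefore $O(B^4)$ forms $G$. As $G$ determines $F$, this proves (1).

For (2), note that $m=G(y_2,-y_1)$. The form $G+my_1^{-3}X_2^3$ vanishes at $(y_2,-y_1)$, so it depends only on $G_0,G_1,G_2$. The same holds for the integer
\[
\mathcal R=y_1^6\disc(G+my_1^{-3}X_2^3)\equiv y_1^6\disc F\pmod m,
\]
and $k\mid\mathcal R$. As a polynomial in $G_2$, $\mathcal R$ is cubic with leading coefficient $-4y_1^6G_0\neq0$. Hence $O(B^3)$ forms have $\mathcal R=0$.

For the other forms, fix $g=(k,y_1)$, which can be done in $O(T^\eps)$ ways. Since $g\mid m$ and $(y_1,y_2)=1$, we have $g\mid G_0$. There are $O(B^3R^{-3}/g)$ choices of $G_0,G_1,G_2$, and then $O(T^\eps)$ choices of $k$. The congruence $k\mid m$ fixes $G_3$ modulo $k/g$, leaving $O(BR^3g/K+1)$ values. In total there are $O(T^\eps(B^4/K+B^3))$ forms. Summing over $O(Y^2)$ intervals proves (2).
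\end{proof}

We next treat indices close to $T^2$.

\begin{proposition}\label{critical}
There is an absolute constant $\eta_0>0$ with the following property. Let $P=T^{\eta_0}$, $k\le P$ and $T^2/P\le M\le T^2P$. For $m$ in a subset of $(M,2M]$, let $\lambda_m\ge0$, and let $\Phi_m$ be a condition of index $m$ and level $k$ whose $\phi$ depends only on $m\bmod k$. Then
\[
\sum_m\bigl|S^\irr(\Phi_m,\Omega_T(\lambda_m))-\fd(\Phi_m)\,|\Omega_T(\lambda_m)|\bigr|\ll T^3/P.
\]
\end{proposition}

\begin{proof}
Assume $T$ is large. The exponents in $P^{O(1)}$ below are absolute. Choose $O(P^3)$ values of $\lambda\in[0,496]$, including the endpoints, so that consecutive regions $\Omega_T(\lambda)$ differ in area by $O(T^5P^{-3})$. Smooth each region with $\delta=P^{-3}$. Every $\Omega_T(\lambda_m)$ then lies between two of these weights whose integrals differ by $O(T^5P^{-3})$. Since $\fd(\Phi_m)\le m^{-2}$, it suffices to prove for each weight $W$ that
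\begin{equation}\label{goal}
\sum_m\Bigl|S^\irr(\Phi_m,W)-\fd(\Phi_m)\iint W\Bigr|\ll T^3P^{-5}.
\end{equation}

\emph{Step 1: Jutila's approximation.} Put $\delta_0=T/M$ and $Q=T^{1/2}P^8$. Let $y$ run over the primes in $(Q,2Q]$, and put $L=\sum_y(y-1)$, so that $L\delta_0\gg1$. Fix a smooth $\psi\ge0$ supported in $[-1,1]$ with integral $1$. Set
\[
\Lambda(\alpha)=\frac1{L\delta_0}\sum_y\sum_{x\in\Z,\ y\nmid x}\psi\Bigl(\frac{\alpha+x/y}{\delta_0}\Bigr).
\]
This function has period $1$ and mean $1$. Evaluating the Ramanujan sums, its $n$th Fourier coefficient is $O(L^{-1}Q\log(2|n|)|\hat\psi(n\delta_0)|)$ for $n\neq0$. By Parseval's identity,
\[
\int_0^1|\Lambda-1|^2+\delta_0^2|\Lambda'|^2\ll\frac{T^\eps}{Q^2\delta_0}\ll P^{-14}.
\]
Divide $[0,1]$ into $\lceil1/\delta_0\rceil$ equal intervals $I$. Then
\[
\sum_I\sup_I|\Lambda-1|\ll\int_0^1\delta_0^{-1}|\Lambda-1|+|\Lambda'|\ll\delta_0^{-1}P^{-7}.
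\]
By Lemma \ref{tail}(1), weighting each tuple in \eqref{goal} by $\Lambda(t/m)$ costs $O(T^3P^{-6})$ in total. By Definition \ref{cond}, the sum of $\phi W$ over $c,d$ has period $m$ in $t$, with or without the restriction to irreducible $f$. The weighted count is therefore the irreducible part of
\begin{equation}\label{unfold}
\frac1{L\delta_0}\sum_y\sum_{0<x<y}\ \sum_{t,c,d\in\Z}\phi(t,c,d)W(a,b)\psi\Bigl(\frac z{m\delta_0}\Bigr),\qquad z=t+\frac{mx}y.
\end{equation}

\emph{Step 2: reducible forms.} Choose $x',y'$ with $xy'-x'y=1$ and $0<y'<y$. On the support of \eqref{unfold} we have $z\ll T$, so $mx+ty=yz$ and $mx'+ty'=y'z-m/y$ are $O(QT)$. By \eqref{form}, the form $F(xX_1+x'X_2,yX_1+y'X_2)$ has coefficients at most $B=T^{1/2}P^{O(1)}$. Only $O(B^{3+\eps})$ such forms are reducible. Indeed, if both outer coefficients are nonzero, they leave $O(B^\eps)$ possible rational roots, and each root imposes a linear relation on the other two. So the reducible part of \eqref{unfold}, summed over $m$, is $O(T^{5/2}P^{O(1)})$.

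\emph{Step 3: Poisson summation.} For $\xi=(\tau,j,h)\in\Z^3$ put
\[
A_0=3hx^2-6jxy+\tau y^2,\qquad A_1=j-hx/y,\qquad A_2=h/y^2,\qquad \cN=hx^3-3jx^2y+\tau xy^2.
\]
Apply Poisson summation in $(t,c,d)$ and expand $f$ about $z$. The inner sum of \eqref{unfold} becomes $\sum_\xi\hat\phi(\xi)\ee(-m\cN/(ky^3))I_m$, where
\[
I_m=\frac1{m^3}\iiint W(a,b)\psi\Bigl(\frac z{m\delta_0}\Bigr)\ee\Bigl(\frac{A_0z}{ky^2}+\frac{A_1f'(z)}{km}+\frac{A_2y^2f(z)}{km^2}\Bigr)dz\,da\,db.
\]
The frequency $\xi=0$ contributes exactly $\fd(\Phi_m)\iint W$ to \eqref{unfold}.

In the variables $z/T$, $f'(z)/T^2$, $f(z)/T^3$, the integral is the Fourier transform of a function with bounded support and $i$th derivatives $O(P^{3i})$. With negligible error we may thus keep only those $\xi$ with $|A_0|,|A_1|,|A_2|\le P^C$, for an absolute $C$. For these,
\[
I_m\ll T^6M^{-3},\qquad \partial I_m/\partial m\ll P^{O(1)}T^6M^{-4}.
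\]
There are $P^{O(1)}$ such $\xi$ for each $(x,y)$. To see this, note that the quadratic form $3hX_1^2-6jX_1X_2+\tau X_2^2$ takes integer values $O(P^C)$ at $(x,y)$, at $(x',y')$ and at their sum, and these three values determine it.

\emph{Step 4: orthogonality in $m$.} Fix $y$. We claim that each class $\cN\bmod y^3$ arises from $P^{O(1)}$ of the retained pairs $(x,\xi)$ with $\xi\ne0$. For small $\eta_0$ we have $P^C<y$. There are three cases.
\begin{itemize}
\item If $A_0\ne0$, then $3\cN\equiv A_0x\bmod y$.
\item If $A_0=0\ne A_1$, then $y\mid h$, $A_1\in\Z$, and $(h/y)x\equiv-2A_1\bmod y$. Hence $\cN/y=3A_1x^2+(h/y)x^3\equiv A_1x^2\bmod y$.
\item If $A_0=A_1=0$, then $A_2$ is a nonzero integer and $\cN/y^2=A_2x^3$.
\end{itemize}
In each case, the class of $\cN$ and the first nonzero $A_i$ leave at most three values of $x$. This proves the claim.

Take absolute values for each $y$ and $m$. By positivity, extend the sum to all $m$ in those classes modulo $k$ that occur. Cover each class by blocks of $y^3$ consecutive members, and replace $I_m$ by its value at the start of the block. This costs $O(P^{O(1)}Q^5T^6M^{-3})=O(T^{5/2}P^{O(1)})$. On a block, orthogonality modulo $y^3$ and the claim show that the sum over $x$ and $\xi\neq0$ has mean square $O(yP^{O(1)}(T^6M^{-3})^2)$. By Cauchy--Schwarz, the nonzero frequencies contribute
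\[
\ll P^{O(1)}Q^{3/2}T^6M^{-2}\ll T^{11/4}P^{O(1)}.
\]
This proves \eqref{goal} if $\eta_0$ is small enough.
\end{proof}

Finally we need cancellation in the M\"obius function. Let $\gamma(n)=\sum_{d\mid n^\infty}d^{-1/2}$. Then $\gamma(n)\ll n^\eps$, $\gamma(nn')\le\gamma(n)\gamma(n')$ and $\sum_{n\le x}\gamma(n)\ll x$. Uniformly for $x\ge1$, $n\ge1$ and real $\alpha$,
\begin{equation}\label{mobius}
\sum_{\substack{l\le x\\(l,n)=1}}\mu(l)\ee(\alpha l)\ll_B\frac{\gamma(n)x}{\log^B2x},\qquad
\sum_{\substack{l\le x\\(l,n)=1}}\frac{\mu(l)}l\ll_B\frac{\gamma(n)}{\log^B2x}.
\end{equation}
For $n=1$ these are Davenport's estimate \cite{Dav1} and the prime number theorem. The general case follows from $\mu\one_{(\cdot,n)=1}=\mu*\one_{\cdot\mid n^\infty}$.

\begin{lemma}\label{cancel}
Let $\chi$ have period $n$, with $|\chi(u)|\le(u,n)$. Let $U,U_0>0$ and $0<D\le\infty$. Let $w_0,w_1,\dots$ be $C^1$ functions on $(0,\infty)$ with $w_e=0$ for $e\ge D$ and, uniformly in $e\ge0$,
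\[
w_e(y)\ll\min(1,y^{-7/3}),\qquad w_e'(y)\ll1+y^{-6},\qquad w_e(y)-w_0(y)\ll(e/D)^{1/2}y^{-7/3}.
\]
Then
\[
\frac1U\sum_{\substack{e,l\ge1\\ el\le U_0}}\mu^2(el)\mu(l)\chi(el)w_e\Bigl(\frac{el}U\Bigr)\ll_{A,\eps}\frac{n^\eps}{(1+|\log(U/D)|)^A}+\frac1U.
\]
\end{lemma}

\begin{proof}
We use $(el,n)\le(e,n)(l,n)$ and $\sum_{e\le x}(e,n)\gamma(e)\ll n^\eps x$.

Suppose $D\ge U$. If $w_e$ is replaced by $w_0$, only $el=1$ survives, and it contributes $O(1/U)$. The differences $w_e-w_0$ contribute
\[
\ll\frac{n^\eps}U\sum_e(e,n)\min(L_e,L_e^{7/3}),\qquad L_e=\Bigl(\frac eD\Bigr)^{3/14}\frac Ue.
\]
Splitting at $e=U$ bounds this by $n^{2\eps}(U/D)^{3/14}$.

Suppose $D<U$. Fix a squarefree $e<D$, and put $L=U/e$ and $\cL=\log3L$. The sum over $l$ is trivially $O(n^\eps(e,n)L)$. It is also $O_B(n^2\gamma(e)L\cL^{-B})$. To see this, bound the terms with $l/L\notin[\cL^{-B},\cL^B]$ trivially. On the remaining range $w_e$ has variation $O(\cL^{5B})$. Split $l$ into classes modulo $n$, detect these by additive characters, and apply \eqref{mobius} and partial summation.

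A weighted geometric mean of the two bounds, with $B$ large, is $O(n^{3\eps}(e,n)\gamma(e)L\cL^{-A-2})$. Summing dyadically over $e<D$ completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{second}]
Since $|\Delta|\le496H$, we may assume that $\lambda\le496$ and that $H$ is large. Put $\cE=H^{1/2}\log^{-A}(2+\lambda H^{1/4})$. Call a quantity \emph{negligible} if it is $O(H^{1/2-c})$ for some fixed $c>0$.

\emph{Step 1: setting up.} If $f$ has an integer root $x$, put $w=f'(x)$ and $w'=4w-9x^2$. Then
\begin{equation}\label{reducible}
a=w-3x^2,\quad b=2x^3-wx,\quad 4a^3+27b^2=w^2w',\quad x\ll H^{1/6},\quad w,w'\ll H^{1/3}.
\end{equation}
There are $O(H^{1/2})$ such curves. A prime $p\ge5$ of additive reduction divides both $w$ and $w'$, so $N_E\ll|ww'|\ll H^{2/3}$. None of these curves is counted if $\lambda\ge H^{-1/4}$. In all cases they contribute $O(\cE)$.

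For a term $(\fs,e,l)$, write $S$, $V$, $\cD$ and so on for the quantities attached to $\Phi_{\fs,el}$ and $\Omega_{H^{1/6}}(\lambda n_\fs e)$. By \eqref{sieve}, the remaining curves number $\sum\epsilon_\fs\mu(l)S^\irr$. Since $\bar\Phi(a)\le\cD(\Phi)$, Lemma \ref{discrepancy} lets us integrate \eqref{sieve} over $b\in\hat\Z$ term by term. This gives
\begin{equation}\label{Vsum}
\cV(H,\lambda)=\sum\epsilon_\fs\mu(l)V.
\end{equation}
We must show that $\sum\epsilon_\fs\mu(l)(S^\irr-V)\ll\cE$.

Put $T=H^{1/6}/r$. Rescaling by $r$ turns each term into a regular condition on $\Omega_T(\lambda n_\fs e)$. It leaves $S$ and $V$ unchanged, and the quantity $T^3\cD$ of the rescaled condition equals $H^{1/2}\cD$.

Fix a sufficiently small $\theta>0$. Call a type, or a term of that type, \emph{light} if $q\le H^{\theta^2}$ and \emph{heavy} otherwise. Call a term
\begin{itemize}
\item \emph{large} if $T<1$ or $mk^*>H^{\theta^3}T^2$;
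\item \emph{critical} if it is light, not large, and $u>H^{1/3-\theta}$;
\item \emph{small} otherwise.
\end{itemize}
Since $mk^*r^2\le uq$, a light term is small exactly when $u\le H^{1/3-\theta}$. By Lemma \ref{discrepancy}, the sum of $H^{1/2}\cD$ is negligible once we omit the light terms with $u\le H^{1/100}$. We use this below without further comment.

\emph{Step 2: large terms.} If $T<1$ then $S^\irr=0$. Otherwise fix $r$ and a range $M<m\le2M$. Then $k^*>K:=H^{\theta^3}T^2/(2M)$, and $k^*\le m$ gives $2M>H^{\theta^3/2}T$. Each curve is counted by $\lesssim1$ terms, so Lemma \ref{tail}(2) bounds the sum of $S^\irr$ by $\lesssim T^3H^{-\theta^3/4}$. The total over $r$ and dyadic $M$ is negligible.

By \eqref{V}, $V\ll3^{\omega(k_1)}T^5/(m^2k_1)+H^{1/2}\cD$. The first part, summed over large terms, is
\[
\ll H^{1/6+\eps}+\sum_{r,m}(mr)^\eps\min\bigl(T^5m^{-2},H^{-\theta^3}T^3m^{-1}\bigr),
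\]
which is negligible.

\emph{Step 3: critical terms.} There are $\lesssim H^{\theta^2}$ light types. For each, apply Proposition \ref{critical} to dyadic ranges of $m=m_0u$, choosing for each $u$ the divisor $e$ with the largest error. Its hypotheses hold, with $P\ge H^{10\theta}$, if $\theta\le\eta_0/100$. Together with \eqref{V}, this shows that $\sum|S^\irr-V|$ over critical terms is negligible.

\emph{Step 4: small terms.} We show that $\sum|S-V-Z|$ over small terms is negligible. For light terms with $u\le H^{1/100}$, counting $b$ for each $a$ gives $S-V\ll H^{1/3}qu^2$. Also $Z\ll q^{3/2}H^{1/4}$. These bounds suffice. For the other light terms, the last two errors in Lemma \ref{key} sum to $O(H^{1/2-\theta/5+O(\theta^2)})$.

For a heavy type, sum over the multiples $m\le H^{\theta^3}T^2/k^*$ of $m_0$, and use $k^*\le k_1\le rk^*$. The last two errors in Lemma \ref{key}, together with $|Z|$ itself, contribute
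\[
\lesssim\frac{H^{2\theta^3}T^3}{m_0}\Bigl(\frac1{(k^*)^{2/5}}+\frac{k_1}{(k^*)^2}+\frac1{k_1}\Bigr)\ll\frac{H^{1/2+2\theta^3}}{m_0(k^*)^{2/5}r^2}.
\]
By \eqref{euler}, the sum over heavy types is $\lesssim H^{1/2+2\theta^3-\theta^2/20}$, which is negligible.

Since $S^\irr=S-S^\red$, two signed sums remain: that of $Z$ over small light terms, and that of $S^\red$ over all small terms.

\emph{Step 5: the sum of $Z$.} Fix a light type, and write $|h|=h_1s^2$ as before. The logarithm in \eqref{Csum} is too costly here, so we need a second bound for $C_h$.

In \eqref{Z} substitute $j=xh_1s/(3,h_1)$. The phase becomes $-mh_1x^3/((3,h_1)^3ks)$, and the factor $\hat\phi$ has period $k$ in $x$. Expand that factor in additive characters. Hua's estimate \cite[Thm.\ 7.1]{Vau} implies
\[
\sum_{x\bmod n}\ee((\alpha x^3+\alpha'x)/n)\ll n^{3/4}(\alpha,n)^{1/4}\qquad(\alpha,\alpha'\in\Z).
\]
With $n=27ks$, this gives $C_h(m_0u)\ll q^2s^{3/4}(h_1,s)(u,s)$. Thus $C_h(m_0u)\ll c_h\cdot(u,s)$, where
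\[
c_h=s\beta_0(h)\quad\text{if }s\le q^{20},\qquad c_h=q^2s^{3/4}(h_1,s)\quad\text{if }s>q^{20}.
\]
By \eqref{Csum} and $kk_1\ll q^2$,
\begin{equation}\label{ch}
\sum_{0<|h|\le x}c_hs^\eps\ll\frac{q^{O(\eps)}x}{kk_1}+q^2x\sum_{s>q^{20}}s^{-5/4+2\eps}\ll\frac{q^{O(\eps)}x}{kk_1}.
\end{equation}

Put $U_h=(|h|T^3/k)^{1/2}/m_0$. Rescaling \eqref{J} gives
\begin{gather*}
Z=\frac{kT^3}{m_0}\sum_{h\ne0}\frac{C_h(m_0u)}{|h|U_h}\,w_e\Bigl(\frac u{U_h}\Bigr),\\
w_e(y)=y^{-7/3}\iint_{\Omega_1(\lambda n_\fs e)}\cA(\alpha y^{-4/3})\,\ee(\pm\beta y^{-2})\,d\alpha\,d\beta,
\end{gather*}
where $\pm$ is the sign of $h$. These functions satisfy the hypotheses of Lemma \ref{cancel} with $D=496/(\lambda n_\fs)$. The bound $w_e\ll1$ is \eqref{Jbound}. The other bounds follow from those for $\cA$ and $\cA'$, since $\Omega_1(0)\setminus\Omega_1(\lambda')$ has area $O(\lambda'^{1/2})$.

Apply that lemma with $U=U_h$ and $U_0=H^{1/3-\theta}$, taking $\chi(u)$ to be a constant multiple of $c_h^{-1}C_h(m_0u)\one_{(u,6q)=1}$ when $c_h\neq0$. Its period is $O(q^2s)$. We obtain
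\[
\sum_{e,l}\mu(l)Z\ll\frac{kT^3}{m_0}\sum_{h\neq0}\frac{c_h(qs)^\eps}{|h|}\Bigl(\frac1{(1+|\log(U_h/D)|)^{A+2}}+\frac1{U_h}\Bigr).
\]
Here $U_h=|h|^{1/2}U_1$, with $U_1\gg H^{1/4}/q$ and $U_1/D\gg\lambda H^{1/4}/q$. Summing dyadically with \eqref{ch}, the right side is
\[
\ll\frac{q^{O(\eps)}T^3}{m_0k_1}\Bigl(\frac1{\log^A(2+U_1/D)}+\frac1{U_1}\Bigr)\ll\frac{q^{O(\eps)}}{m_0k_1r^3}\,\cE.
\]
By \eqref{euler}, the sum over light types is $O(\cE)$.

\emph{Step 6: the sum of $S^\red$.} Only $O(H^{1/3})$ polynomials $f$ have three integer roots. We may therefore count pairs $(x,w)$ as in \eqref{reducible}, with $ww'\ne0$. For $p\ge5$, we have $B_p=1$ exactly when either $p\mid w$, or $p\nmid w$ and $p^2\mid w'$. Accordingly split $u=u_1u_2$, where $u_1\mid w$, $(u_2,w)=1$ and $u_2^2\mid w'$. Split $e=e_1e_2$ and $l=l_1l_2$ in the same way.

Since $q\mid w^2w'$ and $q$ is cubefull away from $6$, the product $ww'$ has a square divisor $s^2$ with $s\gg q^{1/6}u_2$. If $s>Y$, there is $g>Y^{1/3}$ such that $g^2\mid w$, or $g^2\mid w'$, or $g$ is squarefree and divides both. In the last case $g\mid3x$. The number of such pairs $(x,w)$ is $O(H^{1/2}Y^{-1/3}+H^{1/3}\log H)$. So the heavy types, and the values $u_2>H^{\theta^2}$, contribute negligibly.

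In the remaining cases, $\fs$ and $u_2$ impose congruences on $(x,w)$ to a modulus $H^{O(\theta^2)}$ coprime to $u_1$. Let $\vartheta(\fs,u_2)$ be their density. The region for $(x,w)$ is semialgebraic of bounded complexity. Its area $\mathcal B(\lambda n_\fs e)$ is $O(H^{1/2})$, and vanishes if $e\ge496/\lambda$. For such a planar region, the number of integer points differs from the area by at most a constant times one plus the lengths of its projections \cite{Dav2}. Applying this in each residue class, the number of pairs is
\[
\frac{\vartheta(\fs,u_2)\,\mathcal B(\lambda n_\fs e)}{u_1}+O\Bigl(H^{O(\theta^2)}\Bigl(H^{1/6}+\frac{H^{1/3}}{u_1}\Bigr)\Bigr).
\]
The errors are negligible in total, because $u_1\le U:=H^{1/3-\theta}/u_2$. Summing the main terms over $l_1$ by \eqref{mobius}, we are left with
\[
\ll H^{1/2}\sum_{\fs,u_2}(qu_2)^\eps\vartheta(\fs,u_2)\sum_{e_1\le\min(U,496/\lambda)}\frac{\gamma(e_1)}{e_1\log^{A+2}(2U/e_1)}.
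\]
The inner sum is always $O(1)$. It is $O(\log^{-A}H)$ if $\lambda\ge H^{-1/4}$, because $U\ge H^{1/3-2\theta}$.

The outer sum converges. A prime dividing $u_2$ has local density at most $p^{-2}$. For $j\ge3$, the density of $p^j\mid w^2w'$ is $O(\min(p^{-2},p^{-j/3}))$, since this condition forces $p^2\mid ww'$ and forces $p^{\lceil j/3\rceil}$ to divide $w$ or $w'$. So this step contributes $O(\cE)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert \eqref{V} into \eqref{Vsum}. By Lemma \ref{discrepancy}, the errors sum to $O(H^{1/2})$. The main terms are evaluated by integrating \eqref{sieve} over $\hat\Z^2$. Theorem \ref{second} then gives, uniformly for $\lambda\ge0$,
\[
\#\{E\in\cG(H):N_E>\lambda H\}=4H^{5/6}\sum_n\rho(n)\bigl(1-F_\Delta(n\lambda)+F_\Delta(-n\lambda)\bigr)+O(H^{1/2}).
\]
The main term is continuous in $\lambda$, so the same formula holds with $N_E\ge\lambda H$. The case $\lambda=0$ gives $\#\cG(H)=4\sigma H^{5/6}+O(H^{1/2})$. Subtract the formulas at $\lambda_0$ and $\lambda_1$, and divide.
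\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $G>0$ be the main term, and suppose that the error is $o(H^{-1/3})$. Since $\cV$ is continuous in $\lambda$, Theorem \ref{second} gives
\[
\cV(H,\lambda_0)-\cV(H,\lambda_1)-G\,\#\cG(H)=o(H^{1/2}).
\]
Put $\ell_n(\alpha)=\ell(\alpha,n\lambda_0)-\ell(\alpha,n\lambda_1)$ and $\sigma_a=\prod_p\meas\{b:(a,b)\in\Sigma_p\}$. When $H$ reaches a cube $a^3$, the count $\#\cG(H)$ jumps by $2a^{3/2}(\sigma_a+\sigma_{-a})+O(a)$. Comparing this with the jump of $\cV$, we find that
\begin{equation}\label{jump}
\sum_{n\le496/\lambda_0}\bigl(\rho_a(n)\ell_n(1)+\rho_{-a}(n)\ell_n(-1)\bigr)-2G(\sigma_a+\sigma_{-a})
\end{equation}
tends to $0$ as $a\to\infty$. The local factors of $\rho_a(n)$ and $\sigma_a$ are locally constant in $a$, and are $1+O_n(p^{-2})$ uniformly. So \eqref{jump} extends continuously to $a\in\hat\Z$, and it must vanish there identically.

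Choose $a\in\hat\Z$ with $\sigma_a>0$, and a prime $p>496/\lambda_0$ with $p\equiv1\bmod4$. Let the $p$-component of $a$ vary over the units. The second part of \eqref{jump} stays constant and nonzero. In the first part, every summand has the local factor $1-p^{-2}(1+(\frac{-3a}p))$, which takes two different values. So \eqref{jump} cannot vanish identically, a contradiction.
\end{proof}

\end{document}
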